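\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calC{\mathcal{C}}
\newcommand\calH{\mathcal{H}}
\newcommand\calO{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Kn}{Kn}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of the schema for two-level polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence $f_q(n)$ of (quasi-)polynomials is two-level if its degree and its
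top coefficients are polynomials in $q$. The main theorem of Bogart and Woods
on this subject is a schema of nine conditions that together imply this
property, to a prescribed depth. We prove the schema directly from the
definitions, by attaching a single weight to each foundation. The proof needs
no classification of cruxes into types and no closure properties of two-level
polynomials, and it shows that one of the nine conditions and part of another
can be deleted. We then use the same weights to rederive the applications to
graph polynomials, chess pieces, and Sidon sets.
\end{abstract}

\section{Introduction}

How does the third coefficient of the chromatic polynomial of a $q\times q$
grid change as the grid grows? What about the third coefficient in the formula
for the number of placements of $q$ labeled nonattacking queens on an
$n\times n$ board? Both turn out to be polynomials in $q$. Bogart and
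Woods~\cite{BW} found this behavior in many counting problems, and they
explained it with a general \emph{schema} \cite[Theorem~24]{BW}. Our aim is to
give a simpler proof of that theorem. The change we make can already be seen
in a small example.

\begin{example}\label{ex:complete}
The \emph{rank} $\rk Y$ of a set $Y$ of edges is the size of a maximal forest
in $Y$. Inclusion-exclusion over monochromatic edges gives Whitney's
expansion~\cite{Whitney} of the chromatic polynomial of a graph $G=(V,E)$:
\begin{equation}\label{eq:whitney}
\chi_G(n)=\sum_{Y\subseteq E}(-1)^{\abs{Y}}n^{\abs{V}-\rk Y}.
\end{equation}
Let us find the coefficient of $n^{q-2}$ for $G=K_q$. An edge set of rank two
is a path, a triangle, or a pair of disjoint edges. These three \emph{types}
have $2$, $6$, and $8$ automorphisms, so the coefficient is
\[\frac{(q)_3}{2}-\frac{(q)_3}{6}+\frac{(q)_4}{8},
\qquad\text{where }(q)_a=q(q-1)\cdots(q-a+1).\]
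This is how the count is organized in \cite{BW}.

Alternatively, give each vertex set $A$ a \emph{weight}: the sum of
$(-1)^{\abs{Y}}$ over the edge sets $Y$ of rank two whose set of endpoints is
$A$. The weight depends only on $\abs{A}$ and vanishes for $\abs{A}>4$. Hence
the coefficient has the form $\sum_{a\le4}w_a\binom qa$. It is in fact
$2\binom q3+3\binom q4$, but we know that it is a polynomial without having
classified any edge sets or considered their symmetries.
\end{example}

We now recall the definitions. Let $\NN=\{0,1,2,\ldots\}$. To treat
polynomials and quasi-polynomials together, let $R$ be $\QQ$ in the first case
and the ring of periodic functions $\NN\to\QQ$ of the variable $n$ in the
second. A \emph{(quasi-)polynomial} is a polynomial in $n$ with coefficients
in $R$, and it determines these coefficients uniquely. A polynomial in
$\QQ[x]$ is \emph{numerical} if it maps $\ZZ$ into $\ZZ$.

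\begin{definition}[{\cite[Definitions 5 and 11]{BW}}]\label{def:two-level}
Take a numerical polynomial $g$ that is eventually nonnegative, and a function
$e:\NN\to\NN\cup\{-1,\infty\}$. Suppose that $f_q(n)$ is a (quasi-)polynomial
of degree $g(q)$ when $g(q)\ge0$. When $g(q)<0$, put $f_q=0$ and $e(q)=-1$.
The \emph{codegree $r$ coefficient} $c_r(q)\in R$ is the coefficient of
$n^{g(q)-r}$ in $f_q(n)$, which is zero for $r>g(q)$. We call $f_q(n)$ a
\emph{two-level (quasi-)polynomial} of \emph{degree function} $g$ and
\emph{depth function} $e$ if there are \emph{coefficient polynomials}
$\phi_0,\phi_1,\ldots\in R[x]$ such that
\[c_r(q)=\phi_r(q)\qquad\text{whenever }r\le e(q).\]
\end{definition}

\begin{remark}
The definition in \cite{BW} names a period function $p$, with $p(r)$ dividing
$p(r+1)$, and lists one polynomial in $q$ for each residue of $n$ modulo
$p(r)$. Such a list is an element of $R[x]$. Conversely, given the $\phi_r$,
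we may take $p(r)$ to be the least common period of the coefficients of
$\phi_0,\ldots,\phi_r$. So the two formulations agree.
\end{remark}

The proof of the schema in \cite{BW} sorts the terms of $f_q(n)$ into types
and counts each type by an orbit-stabilizer lemma (their Lemma~25). This
presents $f_q(n)$ as an infinite sum of products. A result on the depth of a
product (Lemma~17, which rests on Propositions~14 and~16 and Corollary~15) and
one on the depth of an infinite sum (Proposition~20) then finish the argument.
We avoid these steps in two ways. First, we sum over foundations, as in the
second half of Example~\ref{ex:complete}, so types never appear. Second, we
extract one coefficient \emph{before} regrouping. Then all sums are finite,
and a term is only expanded at a value of $q$ where it actually occurs, so
there are no depths to combine.

Our argument has several precedents. Counting by types is how Chaiken, Hanusa,
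and Zaslavsky~\cite{CHZ} treated the queens problem, which motivated
\cite{BW}. The closest later work is that of Bogart and
Jim\'enez-Salazar~\cite{BJ}, who prove infinite depth for the chromatic and
characteristic polynomials of strongly polynomial graph sequences. They too
work with one coefficient at a time, but they sum over subgraph types, and
their argument does not address the general schema. Ramos and White~\cite{RW}
obtain eventually polynomial subgraph counts for symmetric families of graphs
from the theory of FI-modules. Collecting all structures with a given support
into one weight is an old idea, familiar from Joyal's species~\cite{Joyal} and
from the finite lattice method of de~Neef and Enting~\cite{dNE}. Our
contribution is to observe that this idea proves the whole schema.

In Section~\ref{sect:schema}, we state the schema and prove it. That section
uses nothing but Definition~\ref{def:two-level}, and the rest of the paper is
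not needed for it.

In Sections~\ref{sect:graphs}, \ref{sect:Ehrhart}, and~\ref{sect:finite}, we
revisit the main applications from \cite{BW}. In each of them, repeating our
argument is quicker than checking the nine conditions.

In Section~\ref{sect:gfs}, we treat the two families that \cite{BW} handles by
generating functions, and Section~\ref{sect:future} closes with two questions.

\section{The schema and its proof}\label{sect:schema}

\subsection{The statement}

The schema involves \emph{objects}, \emph{cruxes}, and \emph{foundations}. In
Example~\ref{ex:complete}, an object is a spanning subgraph of $K_q$, its crux
is what remains after deleting isolated vertices, and its foundation is the
vertex set of the crux.

We make explicit some conventions that \cite{BW} uses tacitly. An object, its
crux, and its foundation all belong to one value of $q$, their \emph{level}. A
structure that serves at several levels is given one copy at each.
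Isomorphisms may connect different levels, and they can be composed and
inverted. Finally, the leading class $\calC_0$ below is understood to occur at
each level with $g(q)\ge0$; see Remark~\ref{rem:degree}.

\begin{theorem}[Bogart and Woods {\cite[Theorem 24]{BW}}]\label{thm:schema}
Assume the following.
\begin{enumerate}
\item[(S1)] For each $q\in\NN$, we have $f_q(n)=\sum_{O\in\calO_q}p^O(n)$, a
finite sum of (quasi-)polynomials indexed by the objects of level $q$.

\item[(S2)] At each level, objects correspond bijectively to cruxes. Each
isomorphism class $\calC$ of cruxes has an associated two-level
(quasi-)polynomial $f^\calC$. If the crux of $O\in\calO_q$ lies in $\calC$,
then $p^O=f^\calC_q$, and the depth of $f^\calC$ at this $q$ is infinite.

\item[(S3)] For some numerical polynomial $g$, each $f^\calC$ has degree
function $g-r(\calC)$ with $r(\calC)\in\NN$. We call $r(\calC)$ the codegree
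of $\calC$ and of its members. Exactly one class $\calC_0$ has codegree zero.

\item[(S4)] Each crux has a size in $\NN$, which is invariant under
isomorphism and bounded in terms of the codegree.

\item[(S5)] Each crux lies over one foundation. Each foundation has a size in
$\NN$, which is bounded in terms of the size of any crux over it.

\item[(S6)] Isomorphic foundations have equal size, and those of any one size
fall into finitely many isomorphism classes.

\item[(S7)] A foundation isomorphism $\sigma:A\to B$ and a crux $C$ over $A$
determine a crux $\sigma C$ over $B$ and a crux isomorphism
$\overline\sigma:C\to\sigma C$. These satisfy
\[\text{\upshape(a)}\ \ \overline{\sigma^{-1}}=(\overline\sigma)^{-1},
\qquad\qquad
\text{\upshape(b)}\ \ \overline{\tau\circ\sigma}
=\overline\tau\circ\overline\sigma.\]
The cruxes $C$ and $\sigma C$ are said to have the same type.

\item[(S8)] Only finitely many types lie over each isomorphism class of
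foundations.

\item[(S9)] Let $\psi_A(q)\in\NN$ count the isomorphisms from $A$ to
foundations of level $q$. There is a function
$e:\NN\to\NN\cup\{-1,\infty\}$ such that, for each $A$, the function $\psi_A$
agrees with a polynomial on $\{q:\ e(q)\ge r_A\}$. Here $r_A$ is the least
codegree of a crux over $A$.
\end{enumerate}
Then $f_q(n)$ is a two-level (quasi-)polynomial, with degree function $g$ and
depth function~$e$.
\end{theorem}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:schema}]
By (S1)--(S3), no summand of $f_q$ has degree above $g(q)$, and the summands
of degree $g(q)$ all equal $f_q^{\calC_0}$, so they cannot cancel. Thus the
degree function is $g$.

Fix $r\in\NN$. For a crux $C$ in the class $\calC$, write $r(C)=r(\calC)$, and
let $\phi^C_0,\phi^C_1,\ldots$ be the coefficient polynomials of $f^\calC$.
Define the \emph{weight} of a foundation $B$ to be
\[w_B=\sum_{\substack{C\text{ over }B\\ r(C)\le r}}\phi^C_{r-r(C)}\ \in R[x].\]
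This sum is finite, since there are finitely many cruxes at the level of $B$.
By (S2) and (S3), a crux $C$ of level $q$ contributes $\phi^C_{r-r(C)}(q)$ to
the coefficient of $n^{g(q)-r}$ in (S1) if $r(C)\le r$, and it contributes
nothing otherwise. Therefore
\begin{equation}\label{eq:weights}
c_r(q)=\sum_{B\text{ of level }q}w_B(q).
\end{equation}

Isomorphic foundations have the same weight. Indeed, given $\sigma:A\to B$,
the map $C\mapsto\sigma C$ sends cruxes over $A$ to isomorphic cruxes over
$B$, and it is a bijection by (S7a).

By (S4) and (S5), the foundations that carry a crux of codegree at most $r$
have bounded size. By (S6), they are represented up to isomorphism by a finite
list $A_1,\ldots,A_m$ of pairwise nonisomorphic ones. All other foundations
have weight zero. A foundation isomorphic to $A_i$ receives exactly
$\abs{\Aut A_i}$ isomorphisms from $A_i$, so there are
$\psi_{A_i}(q)/\abs{\Aut A_i}$ such foundations at level $q$. Hence
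\eqref{eq:weights} reads
\begin{equation}\label{eq:formula}
c_r(q)=\sum_{i=1}^m\frac{\psi_{A_i}(q)}{\abs{\Aut A_i}}\,w_{A_i}(q).
\end{equation}
Since $r_{A_i}\le r$, condition (S9) lets us replace each $\psi_{A_i}$ by a
polynomial whenever $e(q)\ge r$. The right side then becomes the required
$\phi_r\in R[x]$.
\end{proof}

\begin{remark}
We used neither (S7b) nor (S8), so both can be removed from the theorem. The
infinite depth in (S2) can also be relaxed to depth at least $e(q)-r(\calC)$,
since \eqref{eq:weights} is only needed when $r\le e(q)$.
\end{remark}

\begin{remark}\label{rem:degree}
The occurrence of $\calC_0$ at level $q$ was used only in the first paragraph
of the proof. It is necessary for $f_q$ to have degree exactly $g(q)$, as all
other classes contribute in lower degree. One can instead read ``degree
$g(q)$'' as ``degree at most $g(q)$,'' as is done in \cite[Lemma~17]{BW}. Then
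no assumption about where $\calC_0$ occurs is needed, and the same proof
applies.
\end{remark}

\section{Graph polynomials with infinite depth}\label{sect:graphs}

In the applications it is convenient to record all codegrees at once, in the
\emph{reversal}
\[F_q(t)=\sum_{r\ge0}c_r(q)t^r\in R[[t]].\]
Infinite depth means that $F_q$ comes from a single element of $R[x][[t]]$ by
setting $x=q$. This property is preserved by products. It also holds for
$U^q$ whenever $U\in1+tR[[t]]$, since
\begin{equation}\label{eq:binomial}
U^q=\sum_{j\ge0}\binom qj(U-1)^j\qquad(q\in\ZZ).
\end{equation}
When the foundations are subsets of $[q]=\{1,\ldots,q\}$, our proof shrinks to
the following observation.

\begin{lemma}\label{lem:subsets}
Suppose that, for each $q\in\NN$, a series $F_q\in R[[t]]$ is a finite sum of
terms, each with a foundation $A\subseteq[q]$. Assume that
\begin{enumerate}
\item[(a)] the terms with foundation $A$ add up to a series $W_{\abs{A}}$
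depending only on $\abs{A}$, and
\item[(b)] there is a constant $\beta$ such that $t^r$ appears in such a term
only if $\abs{A}\le\beta r$.
\end{enumerate}
Then the coefficient $[t^r]F_q$ is a polynomial in $q$, valid for all
$q\in\NN$.
\end{lemma}

\begin{proof}
It equals $\sum_{a\le\beta r}\binom qa[t^r]W_a$.
\end{proof}

Fix $k\ge1$. The Kneser graph $\Kn(q,k)$ and the Johnson graph $J(q,k)$ have
the $k$-subsets of $[q]$ as vertices, and two of these are adjacent when their
intersection has size $0$ or $k-1$, respectively. The Cartesian power $K_q^k$
has vertex set $[q]^k$, and two tuples are adjacent when they differ in just
one place.

\begin{theorem}[{\cite[Section 4]{BW}}]
For each of these three families, the chromatic, characteristic, and matching
polynomials are two-level polynomials of infinite depth.
\end{theorem}

\begin{proof}
These polynomials are monic of degree $\binom qk$ or $q^k$. Their reversals
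are, respectively,
\[\sum_{Y\subseteq E}(-1)^{\abs{Y}}t^{\rk Y},\qquad
\sum_{S\subseteq V}(-t)^{\abs{S}}\det N_S,\qquad
\sum_{\text{matchings }M}(-t^2)^{\abs{M}},\]
where $N_S$ is the adjacency matrix of the subgraph induced on $S$. The
foundation of a term is the set of symbols in the vertices that it involves. A
term of degree $r$ involves at most $2r$ vertices, hence at most $2kr$
symbols. Renaming symbols preserves adjacency, so Lemma~\ref{lem:subsets}
applies with $\beta=2k$.
\end{proof}

\section{Queens, Sidon sets, and knights}\label{sect:Ehrhart}

We use Ehrhart's theorem in the following form (see \cite{BR}). If $Q$ is a
rational polytope, then the number of integer points in the relative interior
of $nQ$, for $n\ge1$, is a quasi-polynomial of degree $\dim Q$. Its leading
coefficient is $\Vol(Q)$ when $Q$ is full-dimensional.

Fix a full-dimensional rational polytope $P\subseteq\RR^d$ and a shift
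$c\in\NN$. Fix also finitely many linear subspaces $H\subseteq(\RR^d)^{b_H}$,
with $1\le b_H\le b$. We write each $H$ using only the factors on which it
depends; that is, $H$ contains none of the $b_H$ coordinate copies of $\RR^d$.
Let $\calH_q$ consist of the subspaces
\[\big\{(z_1,\ldots,z_q)\in(\RR^d)^q:\
(z_{\sigma(1)},\ldots,z_{\sigma(b_H)})\in H\big\},\]
for all of these $H$ and all injections $\sigma:[b_H]\to[q]$. We say that this
subspace \emph{involves} the labels in the image of $\sigma$.

\begin{theorem}[{compare \cite[Section 5]{BW} and \cite{CHZ}}]
\label{thm:Ehrhart}
For $n\ge1$, let $f_q(n)$ count the integer points of
$\big((n+c)P^\circ\big)^q$ that lie in no member of $\calH_q$. Then
$f_q(n)/\Vol(P)^q$ is a two-level quasi-polynomial of degree function $dq$ and
infinite depth.
\end{theorem}

\begin{proof}
Replacing each $H$ by the span of its integer points, we may assume that it is
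rational. We apply inclusion-exclusion over the subsets $Y\subseteq\calH_q$.
The foundation $A$ of $Y$ is the set of labels that its members involve. Their
intersection has the form $L\times(\RR^d)^{[q]\setminus A}$; let $\rho$ be its
codimension. Some set of at most $\rho$ members of $Y$ has the same
intersection. These members involve every label $i\in A$, for otherwise the
intersection, and thus every member of $Y$, would contain the $i$th copy of
$\RR^d$. Hence $\abs{A}\le b\rho$.

The term indexed by $Y$ is $(-1)^{\abs{Y}}E_Y(n)E(n)^{q-\abs{A}}$, where $E$
and $E_Y$ count the integer points in $(n+c)P^\circ$ and in
$L\cap\big((n+c)P^\circ\big)^A$. By Ehrhart's theorem, $E_Y$ is zero or a
quasi-polynomial of degree $d\abs{A}-\rho$. Regard $E$ and $E_Y$ as
polynomials over $R$, and put $U=t^dE(1/t)/\Vol(P)\in1+tR[[t]]$. The reversal
of $f_q/\Vol(P)^q$ is
\[U^q\sum_{Y\subseteq\calH_q}(-1)^{\abs{Y}}\,
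\frac{t^{d\abs{A}}E_Y(1/t)}{(\Vol(P)\,U)^{\abs{A}}}.\]
Each summand is divisible by $t^\rho$, is unchanged by relabeling, and does
not depend on $q$. Only $Y=\emptyset$ has $\rho=0$, so the constant term is
$1$. Now apply Lemma~\ref{lem:subsets} to the sum and \eqref{eq:binomial} to
$U^q$.
\end{proof}

\begin{example}
For labeled queens, take $P=[0,1]^2$ and $c=1$, and forbid $z_1-z_2$ to lie on
any of the four lines along which a queen moves. For ordered Sidon sets in
$[n+1]$, take $P=[0,1]$ and $c=2$, and forbid $z_1=z_2$, $z_1+z_2=2z_3$, and
$z_1+z_2=z_3+z_4$. For $q$ white and $q$ black queens with no attacks between
colors, take $P=[0,1]^4$ and $c=1$, and let $z_i=(u_i,v_i)$ record the $i$th
queen of each color. Forbid $u_1=u_2$ and $v_1=v_2$, and forbid each of
$u_1-v_1$ and $u_1-v_2$ to lie on any of the four lines.
\end{example}

Now consider a piece, such as the knight, with a finite set $M\subseteq\ZZ^2$
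of attacking moves. Let $\ell$ bound the absolute values of their coordinates.

\begin{theorem}[{\cite[Section 8]{BW}}]
The number of $(z_1,\ldots,z_q)\in([n]^2)^q$ with $z_j-z_i\notin M$ for all
$i\ne j$ agrees, for each $q$ and all large $n$, with a two-level polynomial
of degree function $2q$ and infinite depth. In its inclusion-exclusion
expansion, a term of codegree $r$ takes its polynomial value once
$n\ge\ell r/2$.
\end{theorem}

\begin{proof}
Expand over sets $Y$ of equations $z_j-z_i=m$, with $i\ne j$ and $m\in M$, and
discard the inconsistent sets. View $Y$ as a multigraph on its foundation $A$,
the set of labels that it involves. Each component is a rigid figure. If its
coordinates have ranges of lengths $u$ and $v$, then $u,v\le\ell\rk Y$, and it
has $(n-u)(n-v)$ placements once $n\ge\max(u,v)$. So the term has codegree
$r=2\rk Y\ge\abs{A}$, and it contributes
$(-1)^{\abs{Y}}t^{r}\prod(1-ut)(1-vt)$ to the reversal, the product being over
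components. Lemma~\ref{lem:subsets} applies with $\beta=1$.
\end{proof}

\section{Grids and tori with finite depth}\label{sect:finite}

Let $P_q$ and $C_q$ be the path and the cycle on $[q]$. For their Cartesian
powers, the foundations will be graphs rather than sets, and one collection of
weights serves both families.

\begin{theorem}[{\cite[Section 6]{BW}}]\label{thm:grids}
For fixed $k\ge1$, the chromatic polynomials of $P_q^k$ and $C_q^k$ are
two-level polynomials of degree function $q^k$, with depth functions $q$ and
$q-2$, respectively.
\end{theorem}

\begin{proof}
The leading coefficient is $1$, so fix $r\ge1$. Assume that $q\ge r$ for paths
and that $q\ge r+2$ for cycles. Let $Y$ be an edge set of rank $r$ in
\eqref{eq:whitney}. Each edge of $Y$ moves one coordinate along an edge of
$P_q$ or $C_q$, which we call its \emph{image}. The foundation of $Y$ is the
graph $A$ whose edges are these images and whose vertices are all coordinates
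of all endpoints of edges in $Y$.

We claim that a maximal forest $T\subseteq Y$ has the same foundation. It has
the same endpoints. An edge $y\in Y\setminus T$ closes a cycle of length at
most $r+1$ with $T$. Projecting this cycle to the coordinate that $y$ moves
gives a closed walk in a path; in the case of $C_q$, the walk misses an edge
because $r+1<q$. Such a walk uses each edge an even number of times, so some
edge of $T$ has the same image as $y$. This proves the claim. It follows that
$A$ is a disjoint union of paths, with at most $r$ edges and at most $(k+1)r$
vertices.

The edge sets with foundation $A$ are the edge sets of the Cartesian power
$A^k$ that use every vertex and edge of $A$. So the weight
$\sum(-1)^{\abs{Y}}$, taken over those of rank $r$, depends only on the list
$\lambda=(\lambda_1,\ldots,\lambda_s)$ of orders of the components of $A$.
Call it $w_\lambda$, and let $m=\sum_i(\lambda_i-1)$ be the number of edges of
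$A$. The sums below run over the finitely many nonempty ordered lists with
$m\le r$ and $m+s\le(k+1)r$.

In $P_q$, read the components from left to right. Contracting the edges of $A$
turns it into an arbitrary set of $s$ vertices in a path with $q-m$ vertices.
Hence
\[c_r(q)=\sum_\lambda\binom{q-m}{s}w_\lambda.\]
In $C_q$, mark one of the $s$ components and read clockwise from it. Its first
vertex has $q$ possible positions. Cutting the cycle just before that vertex
and contracting as above gives
\[c_r(q)=\sum_\lambda\frac qs\binom{q-m-1}{s-1}w_\lambda.\]
In the assumed ranges of $q$, the upper entries are nonnegative, so the
binomial coefficients agree with polynomials in $q$.
\end{proof}

\section{Two examples from generating functions}\label{sect:gfs}

The last two families of \cite{BW} do not depend on the schema, but they too
are quickly handled one coefficient at a time.

\begin{theorem}[{\cite[Section 7]{BW}}]
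\leavevmode
\begin{enumerate}
\item[(a)] Let $\sum_qf_q(n)t^q/q!=a(t)\exp(nb(t))$ define a Sheffer sequence,
so that $a(0)\ne0$ and $b(t)=b_1t+\cdots$ with $b_1\ne0$. Then $f_q(n)/b_1^q$
is two-level, with degree function $q$ and infinite depth.
\item[(b)] For $n,q\ge1$, let $f_q(n)$ count the partitions of $n$ into $q$
parts. Then $q!(q-1)!f_q(n)$ is a two-level quasi-polynomial with degree
function $q-1$, depth function $\floor{(q-1)/2}$, and period function one.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $b(t)=b_1tU$. Expanding the exponential shows that the coefficient
of $n^{q-r}$ in $f_q(n)/b_1^q$ is $(q)_r\,b_1^{-r}\,[t^r]\,a(t)U^{q-r}$. This
is $a(0)$ for $r=0$, it vanishes for $r>q$, and it is a polynomial in $q$ by
\eqref{eq:binomial}.

(b) We use Sylvester's classical residue calculation (see \cite{OS}). The
generating function $\sum_nf_q(n)z^n=z^q/\prod_{j=1}^q(1-z^j)$ is bounded at
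infinity. So $f_q(n)$ is minus the sum of the residues of
$z^{q-n-1}/\prod_{j=1}^q(1-z^j)$ at roots of unity. A pole $\zeta\ne1$ has
order at most $\floor{q/2}$, and contributes $\zeta^{-n}$ times a polynomial
of degree less than $\floor{q/2}$. It therefore affects only codegrees above
$\floor{(q-1)/2}$. Substituting $z=e^{-t}$ shows that the pole at $1$
contributes
\[\frac1{q!}\,[t^{q-1}]\,e^{nt}V_q(t),\qquad\text{where}\quad
V_q(t)=e^{-qt}\prod_{j=1}^q\frac{jt}{1-e^{-jt}}.\]
For $r\le\floor{(q-1)/2}$, the codegree $r$ coefficient of $q!(q-1)!f_q(n)$ is
thus $(q-1)_r[t^r]V_q$. The coefficient of $t^i$ in $\log V_q$ is a fixed
linear combination of $q$ and $1^i+\cdots+q^i$, so it is a polynomial in $q$.
Exponentiating, the same is true of $[t^r]V_q$.
\end{proof}

\section{Further questions}\label{sect:future}

Condition (S9) asks that every count $\psi_{A_i}$ in \eqref{eq:formula} be
polynomial. A coefficient can be polynomial without this, because weights may
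vanish and the errors in different counts may cancel. Experiments reported in
\cite{BW} suggest that square grids have depth well beyond $q$. Can relations
among the weights $w_\lambda$ in the proof of Theorem~\ref{thm:grids} be used
to find the exact depth?

Bogart and Woods also ask whether the flow polynomials of the graphs in
Section~\ref{sect:graphs} are two-level. Is there an expansion of these
polynomials to which Lemma~\ref{lem:subsets} applies, at least through a range
of codegrees that grows with $q$?

\end{document}
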